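\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\D}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\title{Global Strong Solutions and Exponential Decay for Compressible
Navier--Stokes Flow with Density-Dependent Viscosities:\\
Swirl on a Disk and Radial Flow in a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

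\begin{abstract}
The barotropic Navier--Stokes equations with power-law viscosities and a
no-slip wall are solved globally for two classes of arbitrarily large
symmetric data with positive density, without the Bresch--Desjardins
relation. On a disk the data may have swirl. For density exponents from
one half up to, but not including, one, the result covers every physical
nonpositive second viscosity and an explicit range of positive ones.
This range is unbounded at the exponent one half. At the exponent one,
negative second viscosities are covered. In a three-dimensional ball the
data are radial, and the second viscosity ranges from Stokes' value to
the Bresch--Desjardins value. The density exponent may be arbitrarily
close to two thirds, which is new even under the Bresch--Desjardins
relation. In both settings the density stays between two positive
constants, and the solution tends to equilibrium exponentially in the
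Sobolev norm of order three.
\end{abstract}

\section{Introduction}
Let $\Omega=\{|x|<R\}\subset\R^n$ with $n=2$ or $3$. The density $\rho$
and velocity $U$ of a viscous barotropic fluid in $\Omega$ satisfy
\begin{equation}\label{eq:system}
\begin{cases}
\rho_t+\diver(\rho U)=0,\\
\rho(U_t+U\cdot\nabla U)+\nabla P(\rho)
=\diver(2\mu(\rho)DU)+\nabla(\lambda(\rho)\diver U),\\
U|_{\partial\Omega}=0,\qquad(\rho,U)|_{t=0}=(\rho_0,U_0),
\end{cases}
\end{equation}
where $DU$ is the symmetric gradient. We take
\begin{equation}\label{eq:laws}
P=\kappa\rho^\gamma,\quad\mu=a\rho^\alpha,\quad\lambda=b\rho^\alpha,
\qquad\kappa,a>0,\quad\gamma\ge1,\quad2a+nb\ge0 .
\end{equation}
The last inequality says that the bulk viscosity is nonnegative, and
equality is Stokes' hypothesis. The Bresch--Desjardins (BD) relation
\cite{BD03}, which yields an entropy controlling $\nabla\rho$, is
$b=2a(\alpha-1)$.

Most large-data results on domains containing the center assume the BD
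relation. For radial flow in three dimensions, Huang, Meng, and Zhang
\cite{HMZ} reached $0.686<\alpha<1$, and Gu and Huang \cite{GH} treated
$\alpha=1$, $1<\gamma<3$. Chen, Zhang, and Zhu \cite{CZZ} in the whole
space, and Lei and Liang \cite{LL} also in a ball, lowered the threshold
to $\alpha>7-2\sqrt{10}\approx0.6754$. Their pressure range is
$1<\gamma<6\alpha-3$, and \cite{LL} includes the upper endpoint with a
data-dependent margin. The threshold comes from an $L^p$ velocity
estimate with $p>3$, whereas the BD law is physical for all
$\alpha\ge2/3$. For a range of $\alpha>1$, Huang and Li \cite{HL} showed
that vacuum can form at the wall. Huang, Lei, and Meng \cite{HLM}
allowed swirl on a disk. Under the BD relation, with $1/2<\alpha\le1$
and $\gamma>1$, they proved global existence, uniform density bounds,
and convergence to equilibrium.

Li \cite{Li} removed the BD relation for two-dimensional radial flow
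without swirl. Theorem~1.1 of \cite{Li} gives global strong solutions on
a disk, with exponential decay in $H^3$, for $1/2\le\alpha\le1$,
$b\ge-a$, and $\gamma\ge1$. Swirl is listed there as an open problem. We
extend that theorem to flows with swirl and to three dimensions, in the
coefficient ranges stated below.

Put $L=a\Delta+(a+b)\nabla\diver$ and $\mathcal S(U)=2aDU+b(\diver U)I$.
For $\rho>0$ the momentum equation is
\begin{equation}\label{eq:heat}
U_t=\rho^{\alpha-1}LU+\mathcal F(\rho,U),\qquad
\mathcal F=-U\cdot\nabla U+
[\alpha\rho^{\alpha-1}\mathcal S(U)-P'(\rho)I]\nabla\log\rho .
\end{equation}
We call the data \emph{admissible} if
\[
\rho_0\in H^3,\quad\inf\rho_0>0,\quad U_0\in H^3\cap H^1_0,\quad
\rho_0^{\alpha-1}LU_0+\mathcal F(\rho_0,U_0)\in H^1_0 .
\]
A \emph{strong solution} has positive density and, on compact time
intervals,
\begin{equation}\label{eq:class}
\begin{gathered}
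\rho\in CH^3,\qquad\rho_t\in CH^2,\qquad U\in C(H^3\cap H^1_0)\cap L^2H^4,\\
U_t\in CH^1_0\cap L^2H^2,\qquad U_{tt}\in L^2L^2 .
\end{gathered}
\end{equation}
We write $\bar\rho$ for the mean of $\rho_0$ and consider flows of the form
\begin{equation}\label{eq:sym}
\rho=\rho(t,r),\qquad U=u(t,r)\frac xr+v(t,r)\frac{x^\perp}r,\qquad r=|x| .
\end{equation}
The swirl $v$ is absent when $n=3$. For $1/2<\alpha<1$ let $x_\alpha$ be
the positive root of $(2\alpha-1)x(x+2)=(1-\alpha)(x+2-2\alpha)$, and set
\[
b_*(\alpha)=\min\{4\alpha-2,\,x_\alpha\}>0 .
\]

\begin{theorem}[Swirl on a disk]\label{thm:swirl}
Let $n=2$. Assume \eqref{eq:laws} and one of the following conditions:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\alpha=1/2$ and $b\ge-a$;
\item $1/2<\alpha<1$ and $-a\le b<b_*(\alpha)a$;
\item $\alpha=1$ and $-a\le b<0$, with $\gamma>1$ if $b=-a$.
\end{enumerate}
For all admissible data of the form \eqref{eq:sym}, problem
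\eqref{eq:system} has a unique global strong solution. It has the form
\eqref{eq:sym}, and there are $C,c>0$, depending on the parameters and
the data, such that for all $t\ge0$
\begin{equation}\label{eq:main}
\begin{gathered}
C^{-1}\le\rho(t,x)\le C,\\
\|\rho(t)-\bar\rho\|_{H^3}+\|U(t)\|_{H^3}+\|U_t(t)\|_{H^1}
+\|\rho_t(t)\|_{H^2}\le Ce^{-ct},\\
\int_t^\infty\bigl(\|U\|_{H^4}^2+\|U_t\|_{H^2}^2
+\|U_{tt}\|_{L^2}^2\bigr)\dd s\le Ce^{-ct}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{theorem}[Radial flow in a ball]\label{thm:ball}
Let $n=3$. Assume \eqref{eq:laws} and
\[
\tfrac23<\alpha\le1,\qquad-\tfrac23a\le b\le2a(\alpha-1),\qquad b<0,
\qquad1\le\gamma<6\alpha-3,
\]
with $\gamma>1$ if $\alpha=1$ and $b=-2a/3$. Then the conclusions of
Theorem~\ref{thm:swirl} hold for all admissible radial data.
\end{theorem}

\begin{remark}[Comparison with earlier results]
To our knowledge, these are the first global results for arbitrary data
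of these two classes in which $\mu$ and $\lambda$ are a common power of
$\rho$ and the BD relation fails. Both theorems include Stokes'
hypothesis. On the BD line, Theorem~\ref{thm:ball} closes the gap
$2/3<\alpha\le7-2\sqrt{10}$ left by \cite{CZZ,LL}. On the same line with
$\alpha<1$, Theorem~\ref{thm:swirl} adds to \cite{HLM} the endpoints
$\alpha=1/2$ and $\gamma=1$ and the exponential rate in $H^3$.
\end{remark}

\begin{remark}[Cases not covered]
Theorem~\ref{thm:swirl} answers the question in \cite{Li} only in part.
It leaves open $b\ge b_*(\alpha)a$ for $1/2<\alpha<1$, and $b>0$ for
$\alpha=1$. The latter range contains Marche's shallow water model. We
omit the BD point $\alpha=1$, $b=0$, which is treated for $\gamma>1$ in
\cite{HLM,GH,LL}. We do not consider the whole space.
\end{remark}

The proof is divided according to the sign of the geometric coefficient
\begin{equation}\label{eq:theta}
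\theta=d(1-\alpha)+\alpha\beta,\qquad\text{where}\quad d=n-1,\quad
\beta=\frac{d\,b}{2a+b}\in[-1,d).
\end{equation}
This is the sign of $b-2a(\alpha-1)$. As in \cite{Li}, we work with an
effective velocity $w$ and the weight $r^{-\theta}$.

For $\theta\le0$ we subtract the weighted energy of $u$ from that of $w$.
All cubic terms cancel, and we obtain a BD-type entropy on the whole
range between Stokes' hypothesis and the BD relation. Lei and Liang
\cite{LL} used such a subtraction for $L^p$ norms on the BD line. We then
use the lower and upper barriers of \cite{Li}. In three dimensions they
are closed by an argument at the maximum of a weighted density. This
needs no velocity moment above the second, so the threshold
$7-2\sqrt{10}$ does not arise. Following \cite{HLM}, we bound the swirl by
the maximum principle once $u$ and $w$ are bounded below.

For $\theta>0$ that order of estimates fails. A lower bound for $w$
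requires control of $u$, and an upper bound requires control of $v$.
Moreover, the viscous dissipation does not detect rigid rotation. We
first choose a weighted energy in which the swirl contributes only
positive squares to the dissipation. With a trace inequality and an inward
moment adapted from \cite{Li}, it bounds the density from above. The main
new step is an estimate of all moments of $v/r$ that uses no lower density
bound. Angular velocity is amplified only by inflow, and we pay for this
amplification with the viscous dissipation of the inflow.

Section~\ref{sec:prelim} collects the basic identities.
Sections~\ref{sec:neg} and~\ref{sec:pos} treat $\theta\le0$ and
$\theta>0$. Section~\ref{sec:high} proves continuation and decay.

\section{Preliminaries}\label{sec:prelim}
Rescaling $x$, $t$, $U$, and $\kappa$, we assume $R=1$ and $2a+b=1$.
Radial integrals without limits are over $(0,1)$.

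\subsection{Local strong solutions}
We use the standard local theory away from vacuum in the following form.

\begin{proposition}\label{prop:local}
Under \eqref{eq:laws}, admissible data generate a unique strong solution
on a time interval whose length depends only on the parameters, a lower
bound for $\rho_0$, and an upper bound for $\|(\rho_0,U_0)\|_{H^3}$.
\end{proposition}

Results of this type go back to \cite{Valli}. The iteration in the class
\eqref{eq:class} is written out in \cite[Appendix~A]{Li} with $\Delta$ in
place of $L$. It uses the symmetry, coercivity, and elliptic regularity
of the operator and the embeddings $H^2\subset L^\infty$ and
$H^1\subset L^4$. All of these hold for $L$ and $n\le3$. Uniqueness
preserves \eqref{eq:sym}.

Let $[0,T_*)$ be the maximal interval of existence. Estimates are made on
$[0,\tau]$ with $\tau<T_*$. The constants $C,c>0$ do not depend on $\tau$,
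while $C_T$ may depend on a finite $T\ge\tau$. The goal of
Sections~\ref{sec:neg} and~\ref{sec:pos} is
\begin{equation}\label{eq:goal}
C^{-1}\le\rho\le C,\qquad\|\nabla\rho\|_{L^p}+\|U\|_{L^p}\le C
\quad\text{on }[0,T_*),\quad\text{for some }p\in(n,6].
\end{equation}

On $[0,\tau]$, Sobolev embedding gives $|U|=O_\tau(r)$ and
$\rho_r=O_\tau(r^\chi)$, with any $\chi<1$ if $n=2$ and $\chi=1/2$ if
$n=3$. These bounds remove the boundary terms at $r=0$ below, and they
keep first contacts with our barriers away from $r=0$. On annuli,
$u_t,u_{rr},v_t,v_{rr},\rho_{rr},\rho_{rt}$ are continuous by
one-dimensional embedding.

\subsection{Energy and effective velocity}
Write $\Dt=\partial_t+u\partial_r$ and
\begin{gather*}
\nu=\rho^{\alpha-1},\qquad K=\kappa\gamma\rho^{\gamma-\alpha},\qquad
q=\nu(\log\rho)_r,\qquad w=u+q,\qquad z=r^{-\theta}w,\\
Y=u/r,\qquad S=u_r+\beta Y,\qquad\omega=v/r .
\end{gather*}
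Then $(\rho^\alpha)_r=\alpha\rho q$ and $P_r=\rho Kq$. The momentum
equations are
\begin{align}
\Dt u&=\nu(u_{rr}+du_r/r-du/r^2)+q(\alpha S-K)+v^2/r,\label{eq:u}\\
\Dt\omega+2Y\omega&=a\rho^{-1}r^{-3}(r^3\rho^\alpha\omega_r)_r .
\label{eq:omega}
\end{align}
The continuity equation gives
$\Dt q=-\nu(u_r+dY)_r-q[\alpha u_r-d(1-\alpha)Y]$. Adding \eqref{eq:u},
we get $\Dt w=(\theta Y-K)q+v^2/r$, or equivalently
\begin{equation}\label{eq:z}
\Dt z+Kz=Kr^{-\theta}u+r^{-1-\theta}(v^2-\theta u^2).
\end{equation}
The enclosed mass $m=\int_0^r\rho s^d\dd s$ satisfies $\Dt m=0$. We write
$\mathrm dm=\rho r^d\dd r$. For $\varphi$ vanishing at $r=0$ and $r=1$,
\begin{equation}\label{eq:weak}
\int\varphi\,\Dt u\dd m
=-\int\rho^\alpha\Bigl[S\Bigl(\varphi_r+\beta\frac\varphi r\Bigr)
+c_\beta Y\frac\varphi r\Bigr]r^d\dd r
+\int\varphi\Bigl(\frac{v^2}r-Kq\Bigr)\dd m,
\end{equation}
where $c_\beta=(d-\beta)(1+\beta)\ge0$. Define $\Pi$ by $s\Pi''(s)=P'(s)$
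and $\Pi(\bar\rho)=\Pi'(\bar\rho)=0$. The energy
$\mathcal E=\int(\frac12\rho|U|^2+\Pi(\rho))r^d\dd r$ satisfies
$\mathcal E'=-\D$, with
\[
\D=\int\rho^\alpha\bigl[S^2+c_\beta Y^2+a(r\omega_r)^2\bigr]r^d\dd r .
\]
Therefore
\begin{equation}\label{eq:energy}
\int|U|^2\dd m+\int\rho^\gamma r^d\dd r+\int_0^\tau\D\dd t\le C .
\end{equation}
Since $\Pi$ is superlinear, $m(t,r)\to0$ as $r\to0$, uniformly in $t$.
Hence there is $s_0\in(0,1)$ with
\begin{equation}\label{eq:anchor}
\max_{[s_0,1]}\rho(t,\cdot)\ge\bar\rho/2\qquad\text{for all }t.
\end{equation}

\subsection{Decay of the mechanical energy}
\begin{lemma}\label{lem:decay}
Suppose that $\rho\le M$, and that $\rho(t,r)\le M\rho(t,s)$ whenever
$r\le s$. Then
\[
\int\rho^\alpha|\nabla U|^2r^d\dd r\le C\D,\qquad\mathcal E(t)\le Ce^{-ct}.
\]
Moreover, for every $k>0$,
\begin{equation}\label{eq:damp}
r^k\le C_k\bigl(K(t,r)+e^{-c_kt}\bigr).
\end{equation}
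\end{lemma}
\begin{proof}
Let $f=Y$ or $f=\omega$, extended by zero for $r>1$. As
$rY_r=S-(1+\beta)Y$, the dissipation controls the squared norm of $rf_r$
in $L^2(\rho^\alpha r^d\dd r)$. We have
$f(r)=-\int_1^\infty(sr)f_r(sr)\dd s/s$. Minkowski's inequality and the
hypothesis give
$\|f\|\le M^{\alpha/2}\|rf_r\|\int_1^\infty s^{-1-n/2}\dd s$ in that
space. This proves the first bound, and also $\int|U|^2\dd m\le C\D$.

Next we use the usual pressure test function
$\psi=r^{-d}\int_0^r(\rho-\bar\rho)s^d\dd s$, as in \cite{HLM}. It satisfies
$\psi_t=-\rho u$ and $|\psi_r|+|\psi/r|\le C$. The norms of $\psi_r$ and
$\psi/r$ in $L^2(\Omega)$ are at most $C\|\rho-\bar\rho\|_{L^2}$. By
\eqref{eq:weak},
\[
\ddt\int u\psi\dd m\ge\int(P(\rho)-P(\bar\rho))(\rho-\bar\rho)r^d\dd r
-C\D^{1/2}\|\rho-\bar\rho\|_{L^2}-C\D\ge c\,\mathcal E-C\D .
\]
For small $\eps$, the quantity $\mathcal E-\eps\int u\psi\dd m$ is thus
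comparable to $\mathcal E$ and decays exponentially.

Finally, if $\rho(t,r)\ge\bar\rho/(2M)$, then $K\ge c$. Otherwise
$\rho\le\bar\rho/2$ on $[0,r]$, so $r^n\le C\mathcal E(t)$. This gives
\eqref{eq:damp}.
\end{proof}

\section{A priori estimates for nonpositive geometric coefficient}\label{sec:neg}
Let $h=-\theta\ge0$ under the hypotheses of either theorem. This covers
all of Theorem~\ref{thm:ball}. From \eqref{eq:theta} and the hypotheses,
\begin{equation}\label{eq:hrange}
-1\le\beta<0,\qquad h+d\le n\alpha,\qquad1-h\ge n(1-\alpha).
\end{equation}
The value $h=1$ occurs only for $\alpha=1$, $\beta=-1$, and then $\gamma>1$.

\subsection{A weighted entropy}
\begin{lemma}\label{lem:entropy}
We have
\begin{equation}\label{eq:entropy}
\sup_t\int r^{2h}q^2\dd m+\int_0^\tau\!\!\int r^{2h}Kq^2\dd m\dd t\le C,
\qquad r^n\rho\le Cm^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:z}, $\Dt(r^hw)=r^h[-Kq+(hu^2+v^2)/r]$. The equation for
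$r^hu$ has the same right side, plus the viscous term. Hence
\begin{align*}
\frac12\ddt\int r^{2h}(w^2-u^2)\dd m+\int r^{2h}Kq^2\dd m
={}&\int\rho^\alpha(S^2+2hSY+c_\beta Y^2)r^{2h+d}\dd r\\
&+\int r^{2h-1}q\,(hu^2+v^2)\dd m .
\end{align*}
Since $\rho q=(\rho^\alpha)_r/\alpha$, the last integral equals
\[
-\frac1\alpha\int\rho^\alpha\Bigl[2hSY+h(2h+d-1-2\beta)Y^2
+2r\omega_r\omega+(2h+d+1)\omega^2\Bigr]r^{2h+d}\dd r .
\]
Here $2h+d-1-2\beta>0$. The squares $hY^2$ and $\omega^2$ therefore absorb
the mixed terms, and the whole right side is at most $C\D$. Integration
and \eqref{eq:energy} give the first bound.

For the second, choose $r'\in[r/2,r]$ with $\rho(r')\le Cm(r)/r^n$. Then
\[
\rho(r)^\alpha\le\rho(r')^\alpha+\int_{r/2}^r\rho|q|\dd s
\le C(m/r^n)^\alpha+Cr^{-h-d}m^{1/2}.
\]
Now use $h+d\le n\alpha$, $1/2\le\alpha\le1$, and $m\le C$.
\end{proof}

\subsection{One-sided velocity bounds}
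\begin{lemma}[Barriers]\label{lem:barrier}
Let $0\le\ell\le1$ and $M>\|U_0\|_\infty+\|w_0\|_\infty$. Suppose that
$K\le\alpha|\beta|Mr^{-1-\ell}$ on $[0,\tau]$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $w\ge-Mr^{-\ell}$, then $u>-Mr^{-\ell}$. For $\ell=h$ the
assumption on $w$ holds automatically.
\item Let $\ell<d$. There are $\eps_0,C_0>0$, depending only on
$n,\ell,\beta$, with the following property. If $w\ge-Mr^{-\ell}$ and
$|v|\le M$, and if $Mr^{1-\ell}\le\eps_0\nu$ for $r\le s$, then
$u\le Mr^{-\ell}+C_0Ms^{-\ell}(r/s)^{|\beta|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f_1=Mr^{-\ell}$. The diffusion operator in \eqref{eq:u} maps $r^k$ to
$(k-1)(k+d)r^{k-2}$.

(a) At a first contact $u=-f_1$ we have $u_t\le0$, $q\ge0$, and
$\alpha S-K=\alpha(\ell+|\beta|)f_1/r-K\ge0$. But then \eqref{eq:u} gives
$u_t\ge\ell f_1^2/r+(1+\ell)(d-\ell)\nu f_1/r^2>0$, a contradiction.

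Let $\ell=h$, and suppose that $z=r^hw$ first reaches $-M$ at some time.
Up to that time $u>-f_1$. Hence \eqref{eq:z} gives
$\Dt z\ge K(r^hu+M)>0$ at the contact, which is impossible. This includes
the wall, which is a particle path.

(b) Put $f_2=C_0Ms^{-\ell}(r/s)^{|\beta|}$. At a first contact $u=f_1+f_2$
we have $u_t\ge0$, $q\ge-2f_1-f_2$, and $-3f_1/r\le\alpha S-K\le0$. Also
$-ruu_r\le f_1^2+f_1f_2-|\beta|f_2^2$ and $v^2\le f_1^2$. Thus
\begin{align*}
ru_t&\le8f_1^2+4f_1f_2-|\beta|f_2^2-(d-\ell)\nu f_1/r\\
&\le(8+8/|\beta|)f_1^2-\tfrac12|\beta|f_2^2-(d-\ell)\nu f_1/r .
\end{align*}
For $r\le s$ this is negative if $\eps_0$ is small. For $r\ge s$ we have
$f_2\ge C_0f_1$, so it is negative if $C_0$ is large.
\end{proof}

\begin{lemma}\label{lem:K}
We have $Kr^{1+h}\le C$, and hence $u,w\ge-Cr^{-h}$.
\end{lemma}
\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:barrier}(a).
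If $\gamma=\alpha$, then $K$ is constant. If $\alpha=1/2$, then $n=2$ and
$h=0$. In that case \eqref{eq:entropy} gives
$\log\rho\le C+C|\log r|^{1/2}$, which suffices.

In the remaining cases, let $A$ be the maximum of $Kr^{1+h}$ on
$[0,\tau]\times[0,1]$. Suppose it is attained at $(t_1,r_1)$, where the
density is $\rho_1$. Then
\begin{equation}\label{eq:envelope}
\rho(t,r)\le\rho_1(r_1/r)^\sigma\quad\text{on }[0,\tau],\qquad
\sigma=\frac{1+h}{\gamma-\alpha}.
\end{equation}
The wall density is bounded by \eqref{eq:entropy}, so we may assume
$A\ge1$ and $\rho_1>2\rho(t_1,1)$. Lemma~\ref{lem:barrier}(a) gives
$w\ge-Mr^{-h}$ with $M=CA$.

Let $r_2>r_1$ be the first radius with $\rho(t_1,r_2)=\rho_1/2$. Then
$r_2\le Cr_1$ by \eqref{eq:envelope}, and
$r_2-r_1\le C\rho_1^{-\gamma}r_1^{-d}$ by \eqref{eq:energy}. Integrate
$-q\le C\rho_1^{\gamma-\alpha}r_1+|u|$ over $[r_1,r_2]$ and use the kinetic
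energy bound. This gives
\[
\rho_1^{\alpha-1}\le C\rho_1^{-\alpha}r_1^{2-n}+C\rho_1^{-1/2}r_1^{1-n/2},
\qquad\text{hence}\qquad\rho_1^{2\alpha-1}r_1^{n-2}\le C .
\]
So $A=C(\rho_1r_1^\sigma)^{\gamma-\alpha}$ is bounded if $n=2$, or if
$n=3$ and $\sigma\ge1/(2\alpha-1)$.

Let $n=3$ and $\sigma<1/(2\alpha-1)$. It is enough to bound $r_1$ from
below. Since $\alpha>2/3$, we have $\sigma<3$, and \eqref{eq:hrange} gives
$1-h\ge\sigma(1-\alpha)$. By \eqref{eq:envelope}, for $r\le r_1$,
\[
\frac{Mr^{1-h}}\nu\le Mr_1^{1-h}\rho_1^{1-\alpha}
=C\rho_1^{1+\gamma-2\alpha}r_1^2\le Cr_1^\delta,\qquad
\delta=3-\frac\gamma{2\alpha-1}>0 .
\]
If $Cr_1^\delta>\eps_0$, we are done. Otherwise
Lemma~\ref{lem:barrier}(b) applies with $s=r_1$ and gives
$q(t_1,r_1)\ge-CMr_1^{-h}$. At the interior maximum $r_1$ we also have
$q=-\sigma\nu/r_1$. Thus $\sigma\le Cr_1^\delta$.
\end{proof}

For $h=1$ these lower bounds are not integrable at the center. The next
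lemma improves them.

\begin{lemma}\label{lem:ell}
There is $\ell\in[0,1)$, equal to $h$ if $h<1$, such that
\begin{equation}\label{eq:ell}
u,w\ge-Cr^{-\ell},\qquad K\le Cr^{-1-\ell},\qquad
\lim_{r\to0}\ \sup_{t<T_*}\frac{r^{1-\ell}}\nu=0 .
\end{equation}
\end{lemma}
\begin{proof}
If $h<1$, only the limit is new. It is trivial for $\alpha=1$. For
$\alpha<1$ it follows from $r^{1-h}/\nu\le(r^n\rho)^{1-\alpha}$ and
\eqref{eq:entropy}.

Let $h=1$. Since $w\ge-M/r$, we have
$(r^{M/2}\sqrt\rho)_r\ge-\frac12r^{M/2}\sqrt\rho\,|u|$. For $r\le1/2$,
integrate up to a point of $[r,2r]$ at which $\rho^\gamma\le Cr^{-n}$.
With \eqref{eq:energy} we obtain
$\rho\le C(r^{-n/\gamma}+r^{2-n})\le Cr^{-n/\gamma}$. For $r\ge1/2$ this
bound follows from \eqref{eq:entropy}.

Now $0<n(\gamma-1)/\gamma<2$. Thus, for small $\eta>0$,
\[
Kr^2=C(r^n\rho)^{2\eta}\,\rho^{\gamma-1-2\eta}r^{2-2n\eta}\le Cm^\eta .
\]
Completing the square in \eqref{eq:z} gives
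$\Dt z+Kz\ge-K^2r^2/4\ge-CKm^\eta$. Initially $|z|\le Cm^{1/n}$. Hence
$rw=z\ge-Cm^\eta$ along every particle path. Since
$m\le Cr^{n(1-1/\gamma)}$, the bounds for $w$ and $K$ hold with some
$\ell<1$. Lemma~\ref{lem:barrier}(a) gives the bound for $u$.
\end{proof}

\subsection{The swirl and the density bounds}
\begin{lemma}\label{lem:v}
If $n=2$, then $|v|\le Cr^{3/4}$.
\end{lemma}
\begin{proof}
Let $Z(t)=\max_rr^{1/4}|\omega|$. Where $Z>0$, the maximum is interior and
$Z$ is locally Lipschitz. At a maximum point, \eqref{eq:omega} gives
\[
\partial_t\log|\omega|\le-\frac{7a}{16}\frac\nu{r^2}
-\frac{7-a\alpha}4\frac ur-\frac{a\alpha}4\frac wr
\le-\frac{7a}{16}\frac\nu{r^2}+Cr^{-1-\ell}.
\]
We used $a\le1$ and \eqref{eq:ell}. By \eqref{eq:ell}, the right side is
negative for $r\le s$, with some fixed $s\le s_0$. For $r\ge s$ it is at
most $C$.

Let $\mathcal T$ be the set of times at which
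$\min_{[s,1]}\rho\le\bar\rho/4$. At such times, \eqref{eq:anchor} and
Cauchy--Schwarz, applied to $(\rho^{(\gamma+\alpha-1)/2})_r$, give
$\int r^{2h}Kq^2\dd m\ge c$. So $|\mathcal T|\le C$ by \eqref{eq:entropy}.
At all other times $\sup_{[s,1]}\omega^2\le C\D$, because $\omega(t,1)=0$.
Therefore $(Z^2)'\le C\mathbf 1_{\mathcal T}Z^2+C\D$, and Gronwall's
inequality bounds $Z$.
\end{proof}

\begin{proposition}\label{prop:neg}
If $\theta\le0$, then \eqref{eq:goal} holds.
\end{proposition}
\begin{proof}
\emph{Upper density bound.} By Lemmas~\ref{lem:ell} and~\ref{lem:v},
Lemma~\ref{lem:barrier}(b) applies with fixed $M$ and $s$. Hence
\begin{equation}\label{eq:rough}
|u|\le Cr^{-\ell},\qquad q\ge-Cr^{-\ell}.
\end{equation}
If $\alpha=1$, integrating $(\log\rho)_r=q$ up to the wall gives
$\rho\le C$. If $\alpha<1$, then $\nu_r=-(1-\alpha)q$, so
$\nu(r)\ge\nu(s)-Cs^{1-\ell}$ for all $r\le s$. By \eqref{eq:ell}, the
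right side is at least $s^{1-\ell}$ for a small fixed $s$. Together with
\eqref{eq:entropy} on $[s,1]$, this again gives $\rho\le C$.

It follows that $\nu\ge c$, $K\le C$, and $(\log\rho)_r\ge-Cr^{-\ell}$. In
particular Lemma~\ref{lem:decay} applies.

\emph{Vanishing of $u$ at the center.} Let $0<k\le3/4$ and $A\ge1$. At a
first contact $u=\pm Ar^k$ we have $\partial_t|u|\ge0$. Multiply
\eqref{eq:u} by $r^2/u$, and use \eqref{eq:rough} and Lemma~\ref{lem:v}.
This gives
\begin{equation}\label{eq:contact}
0\le-c+Cr^{1-\ell}-rq\bigl[\alpha(|\beta|-k)\pm Kr^{1-k}/A\bigr],
\end{equation}
with $c,C$ independent of $A$. Fix $k=\frac12\min\{|\beta|,1-h\}$ if $h<1$,
and $k=\frac12$ if $h=1$. For large $A$ the bracket lies in $[0,2]$. Then
\eqref{eq:rough} and \eqref{eq:contact} exclude a contact in a ball whose
radius does not depend on $A$. Outside that ball, \eqref{eq:rough} excludes
a contact once $A$ is large. Thus $|u|\le Cr^k$.

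\emph{The effective velocity.} Let $N=1+\sup_{[0,\tau]}\|z\|_\infty$, and
suppose first that $h<1$. Then $|rq|\le CNr^{1-h}$. Apply
\eqref{eq:contact} with the exponent $3/4$. For a small fixed $\eps$, it
excludes contacts in $r\le s=(\eps/N)^{1/(1-h)}$. The choice
$A=Cs^{k-3/4}$ excludes them in $r\ge s$. Since
$k\le(1-h+k)/2\le3/4$, we get
\[
|u|\le Cs^k\min\{(r/s)^k,(r/s)^{3/4}\}\le Cs^k(r/s)^{(1-h+k)/2}.
\]
So $r^{h-1}u^2\le CN^\chi r^k$ with $\chi=1-k/(1-h)<1$. If $h=1$, this
bound holds with $\chi=0$. By \eqref{eq:z}, Lemma~\ref{lem:v}, and
\eqref{eq:damp},
\begin{equation}\label{eq:zsource}
|\Dt z+Kz|\le CN^\chi r^k\le CN^\chi r^{k/2}(K+e^{-ct}).
\end{equation}
Integration along particle paths gives $N\le CN^\chi$, so $N\le C$ and
$|q|\le Cr^{-h}$.

If $h=1$, one more step is needed. The bound $|q|\le C/r$ and
\eqref{eq:anchor} give $\rho\ge cr^{C}$, so $cr^{n+C}\le m\le Cr^n$. Thus
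$r^{k/2}\le Cm^\eta$ for some $\eta\in(0,1/n)$. As $m$ is constant along
particle paths, \eqref{eq:zsource} yields $|z|\le Cm^\eta\le Cr^{n\eta}$.

In all cases $|(\log\rho)_r|\le Cr^{-\ell'}$ for some $\ell'<1$, and $U$ is
bounded. This implies \eqref{eq:goal}.
\end{proof}

\section{A priori estimates for positive geometric coefficient}\label{sec:pos}
Let $n=2$ and $\theta>0$ under the hypotheses of Theorem~\ref{thm:swirl}.
Then $\alpha<1$, $\theta<1$, and
$\theta-\beta=(1-\alpha)(1-\theta)/\alpha$. Hence
\begin{equation}\label{eq:tb}
0<\theta-\beta\le1-\theta,\qquad|\beta|<1 .
\end{equation}
For $\alpha>1/2$, since $b/a=2\beta/(1-\beta)$, the condition
$b<b_*(\alpha)a$ becomes
\begin{equation}\label{eq:bstar}
\theta<\frac12,\qquad\frac{2\beta}{1-\beta}<\frac{(1-\alpha)\theta}{2\alpha-1}.
\end{equation}
We use the quantities
\begin{gather*}
F=\int r^{-2\theta}q^2\dd m,\qquad G=\int r^{-2\theta}Kq^2\dd m,\qquad
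\D_\theta=\int\rho^\alpha|\nabla U|^2r^{1-2\theta}\dd r,\\
\|f\|_*^2=\int\rho^\alpha(f_r^2+f^2/r^2)r\dd r .
\end{gather*}
Note that $\|u\|_*^2\le C\D$. For $\varphi=r^\delta|u|^{j-2}u$, the bracket
in \eqref{eq:weak} is $r^\delta|u|^{j-2}$ times
\[
(j-1)S^2+(\delta-\beta(j-2))SY+(1-\beta^2)Y^2 .
\]
This form is positive definite if
\begin{equation}\label{eq:form}
(\delta-\beta(j-2))^2<4(j-1)(1-\beta^2).
\end{equation}
In moments of $u_-=\max\{-u,0\}$, the centrifugal force has a favorable
sign and will be dropped.

\subsection{A weighted energy and the upper density bound}
\begin{lemma}\label{lem:trace}
For every $f$,
\begin{equation}\label{eq:trace}
\rho^\alpha f^2\le C(1+Fr^{2\theta}\rho^{1-2\alpha})\|f\|_*^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:peak}
\int\rho^\gamma r^{1-2\theta}\dd r\le C(1+F),\qquad
\rho^{\gamma+\alpha-1+\gamma\theta}(1+\rho^\gamma r^2)^{1-\theta}\le CG
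\quad\text{on }\{\rho\ge2\bar\rho\}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $r$ and put $\rho_1=\rho(t,r)$. Suppose that $\rho(t,r')=\rho_1/2$ and
that $\rho\ge\rho_1/2$ between $r$ and $r'$. Cauchy--Schwarz applied to
$(\log\rho)_r$ gives
\begin{equation}\label{eq:half}
\rho_1^{2\alpha-1}\le CF|r'^{2\theta}-r^{2\theta}|,\qquad
\rho_1^{\gamma+\alpha-1}\le CG|r'^{2\theta}-r^{2\theta}| .
\end{equation}
Hence $\rho\ge\rho_1/2$ on $[(1-l)r,r]$ for
$l=c/(1+Fr^{2\theta}\rho_1^{1-2\alpha})$. The one-dimensional Sobolev
inequality on this interval gives \eqref{eq:trace}.

If $\rho_1\ge2\bar\rho$, such an $r'$ exists, and
$|r'^2-r^2|\le C\rho_1^{-\gamma}$ by \eqref{eq:energy}. Therefore
$|r'^{2\theta}-r^{2\theta}|\le
C\rho_1^{-\gamma\theta}(1+\rho_1^\gamma r^2)^{\theta-1}$. With
\eqref{eq:half} this proves the second part of \eqref{eq:peak}. It also
shows that $H=1+\max\rho$ satisfies $H^{\gamma\theta}\le C(1+F)$. Splitting
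at $r=H^{-\gamma/2}$ gives
$\int\rho^\gamma r^{1-2\theta}\dd r\le CH^{\gamma\theta}$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\sup_tF+\int_0^\tau G\dd t\le C$.
\end{proposition}
\begin{proof}
Let $c_2=1/(a\alpha\theta)=2/(\theta(1-\theta))$. Take $c_1=2$ if
$\alpha=1/2$, and $c_1=(1+\theta)c_2-1$ if $\alpha>1/2$. Set
\[
E=\frac12\int r^{-2\theta}(w^2+c_1u^2+c_2v^2)\dd m,
\]
so that $F\le CE$. We differentiate $E$ using
\eqref{eq:omega}--\eqref{eq:weak}. The term
$\int r^{-1-2\theta}q(v^2-\theta u^2)\dd m$ is integrated by parts as in
Lemma~\ref{lem:entropy}. The result is
\begin{equation}\label{eq:E}
\begin{aligned}
E'+G+\int\rho^\alpha\mathcal Q\,r^{1-2\theta}\dd r
={}&-(1+c_1)\int r^{-2\theta}Kqu\dd m\\
&+\int\rho\bigl[c_3uv^2-\theta(1+c_1)u^3\bigr]r^{-2\theta}\dd r .
\end{aligned}
\end{equation}
Here $c_3=1+c_1-(1+\theta)c_2$ and, with $\xi=\theta/(\alpha c_1)$,
\[
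\mathcal Q=c_1\bigl[(S-(\theta+\xi)Y)^2+(1-\theta^2-(\xi-\beta)^2)Y^2\bigr]
+\frac{(r\omega_r)^2}{\alpha\theta}+\frac{2(1-\theta)}\alpha\omega^2 .
\]
The choice of $c_2$ has cancelled the product $r\omega_r\omega$. If
$\alpha=1/2$, then $\xi=\theta$. If $\alpha>1/2$, then
$0<\xi\le\theta<1/2$ and $c_3=0$. In both cases $|\xi-\beta|\le1-\theta$ by
\eqref{eq:tb}. So the integral containing $\mathcal Q$ is at least
$c\D_\theta$.

\emph{Pressure.} The first term on the right of \eqref{eq:E} is at most
$G/2+C\int\rho^{\gamma+1-\alpha}u^2r^{1-2\theta}\dd r$. The set $\{\rho<1\}$
contributes at most $C\D$. On $\{\rho\ge1\}$, and everywhere if
$\alpha=1/2$, \eqref{eq:trace} gives
\begin{equation}\label{eq:utrace}
\rho^\alpha u^2\le C\D(1+Fr^{2\theta}).
\end{equation}
By \eqref{eq:peak} and \eqref{eq:energy}, the set $\{\rho\ge1\}$ thus
contributes at most $C\D(1+F)$.

\emph{Cubic terms.} On the set where \eqref{eq:utrace} was obtained,
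$\rho^{1-\alpha/2}\le\rho^{(1+\alpha)/2}$. There the cubic terms are at most
\[
C\D^{1/2}\int\rho^{(1+\alpha)/2}|U|^2(1+F^{1/2}r^\theta)r^{-2\theta}\dd r
\le C(\D\,\D_\theta E)^{1/2},
\]
by Cauchy--Schwarz and \eqref{eq:energy}. For $\alpha=1/2$ we conclude that
$E'+cG\le C\D(1+E)$, and Gronwall's inequality ends the proof.

For $\alpha>1/2$ the integral $\int_{\rho<1}\rho u_-^3r^{-2\theta}\dd r$
remains. Let $j=2+2\theta+\delta$. Take $\delta>0$ so small that
$\delta\le1-2\theta$ and \eqref{eq:form} holds. This is possible because
$|\beta|\le1-\theta$, so that $1-\beta^2\ge\theta$. Distinguishing the sets
$\{ru_-\le\eps\}$, $\{u_-\le2\}$, and the rest, we obtain
\begin{equation}\label{eq:lowcubic}
\int_{\rho<1}\rho u_-^3r^{-2\theta}\dd r\le\eps\D_\theta+C\D+C_\eps I,\qquad
I=\int_{u_-\ge2}\rho u_-^{j+1}r^\delta\dd r .
\end{equation}

\emph{An inward moment.} Let $\Phi$ be smooth and nondecreasing, with
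$\Phi(s)=0$ for $s\le1$ and $\Phi(s)=s^j$ for $s\ge2$. Put
$\mathcal M=\int r^\delta\Phi(u_-)\dd m$. In $\mathcal M'$, the transport of
the weight contributes at most $-\delta I$. The viscous terms on
$\{1\le u_-\le2\}$ are $O(\D)$. Integrating the pressure term by parts and
using \eqref{eq:form} and Young's inequality, we get
\[
\mathcal M'+\delta I+c\int_{u_-\ge1}\rho^\alpha u_-^jr^{\delta-1}\dd r
\le C\D+C\int_{u_-\ge1}\rho^{2\gamma-\alpha}u_-^{j-2}r^{1+\delta}\dd r .
\]
Fix $H_0\ge2\bar\rho$. Since $j\le4$, the set $\{\rho\le H_0\}$ contributes
at most $C_{H_0}\D$ to the last integral. On $\{\rho>H_0\}$, Young's
inequality and the last term on the left reduce the integrand to a
constant times
\[
\rho^{\alpha+j(\gamma-\alpha)}r^{j+\delta-1}
=\rho^\gamma r\cdot\rho^{1-\alpha j}\cdot
\rho^{\gamma+\alpha-1+\gamma\theta}(\rho^\gamma r^2)^{\theta+\delta}
\le CH_0^{1-\alpha j}G\,\rho^\gamma r .
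\]
We used \eqref{eq:peak}, $\theta+\delta\le1-\theta$, and $\alpha j>1$. Thus
$\mathcal M'+\delta I\le C_{H_0}\D+CH_0^{1-\alpha j}G$.

Choose $\eps$ small in \eqref{eq:lowcubic}, then a large constant $A$, and
then $H_0$ large. This gives $(E+A\mathcal M)'+cG\le C\D(1+E)$, and
Gronwall's inequality applies.
\end{proof}

By Proposition~\ref{prop:upper} and Cauchy--Schwarz,
\begin{equation}\label{eq:holder}
|\rho(t,r)^{\alpha-1/2}-\rho(t,s)^{\alpha-1/2}|
\le C|r^{2\theta}-s^{2\theta}|^{1/2}.
\end{equation}
For $\alpha=1/2$ the same bound holds for $\log\rho$. Since $\rho$ takes
the value $\bar\rho$ at each time, we have $\rho\le C$, and also
$\rho\ge c$ if $\alpha=1/2$. We record the consequences
\begin{equation}\label{eq:trace2}
P^2/\rho^\alpha\le C\rho\le C\rho^\alpha,\qquad
\rho^{3\alpha-1}f^2\le C\|f\|_*^2 .
\end{equation}
In Lemmas~\ref{lem:inflow}--\ref{lem:lower} we assume $1/2<\alpha<1$ and
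$\tau\le T<\infty$.

\subsection{A pointwise bound for the inflow}
\begin{lemma}\label{lem:inflow}
We have $u\ge-C_Tr^{-\beta}$.
\end{lemma}
\begin{proof}
First, $|\beta|<(1-\alpha)/\alpha$. For $\beta\le0$ this is equivalent to
$\theta>0$. For $\beta>0$ it follows from $\beta<1/2$ if $\alpha\le2/3$, and
from the second inequality in \eqref{eq:bstar} if $\alpha\ge2/3$. As in
\cite{Li}, the exponent $j_0=2(3\alpha-1)/(1-\alpha)>2$ then satisfies
\[
4(j_0-1)-\beta^2j_0^2>
\frac{4(2\alpha-1)(8\alpha^2-5\alpha+1)}{\alpha^2(1-\alpha)}>0 .
\]
This is \eqref{eq:form} with $\delta=0$. Therefore
\[
\ddt\int u_-^{j_0}\dd m+c\|u_-^{j_0/2}\|_*^2\le C\int u_-^{j_0-2}\dd m .
\]
Since $\rho^{3\alpha-1}u_-^{j_0}=(u_-^2/\nu)^{j_0/2}$, \eqref{eq:trace2}
shows that $\zeta(t)=\sup_ru_-^2/\nu$ has $\int_0^\tau\zeta\dd t\le C_T$.

By \eqref{eq:u}, the function $g=-r^\beta u$ satisfies
\[
\Dt g\le\rho^{-1}r^{2\beta-1}(r^{1-2\beta}\rho^\alpha g_r)_r
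-(1-\beta^2)\nu g/r^2+\beta Yg+r^\beta P_r/\rho .
\]
Choose $C_1$ so that $u_-/r\le\frac12(1-\beta^2)\nu/r^2+C_1\zeta$. Put
$f=g\exp(-C_1\int_0^t\zeta)$. For $k\ge\|g(0)\|_\infty$ define
\[
f_k=r^{-\beta}(f-k)_+,\qquad A_k=\int_0^\tau\!\!\int\mathbf 1_{\{f>k\}}\dd m\dd t .
\]
Test the inequality for $f$ with $r^{-2\beta}(f-k)_+\dd m$. The term
$\beta Yf$ and the transport of the weight combine to
$r^{-2\beta}\beta Yk(f-k)_+$, which is absorbed by the choice of $C_1$. The
pressure term is at most $\int P|(rf_k)_r|\dd r$. By Young's inequality and
\eqref{eq:trace2},
\[
\sup_t\int f_k^2\dd m+\int_0^\tau\|f_k\|_*^2\dd t\le CA_k .
\]
The trace bound in \eqref{eq:trace2} now gives
$\int_0^\tau\!\int\rho^{3\alpha}f_k^4r\dd r\dd t\le CA_k^2$. By H\"older's
inequality,
\[
\int_0^\tau\!\!\int(\rho^\alpha f_k^2r^{-2})^{1-\delta}
(\rho^{3\alpha}f_k^4)^\delta\,r\dd r\dd t\le CA_k^{1+\delta}.
\]
Fix $\delta>0$ with $\alpha(1+2\delta)\le1$ and
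$1-\delta+\beta(1+\delta)\ge0$. Then the integrand is at least
$c\rho(f-k)_+^{2+2\delta}r$. Hence $A_l\le C(l-k)^{-2-2\delta}A_k^{1+\delta}$
for $l>k$. Since $A_k\le CT$, the De Giorgi--Stampacchia iteration gives
$f\le C_T$.
\end{proof}

\subsection{Moments of the angular velocity}
\begin{lemma}\label{lem:spin}
For every $p\ge4$ we have $\sup_{t\le\tau}\int r^2|\omega|^p\dd m\le C_{p,T}$.
\end{lemma}
\begin{proof}
In this proof the constants may depend on $p$ and $T$. Put
$\phi=|\omega|^{p/2}$ and $g=r^\beta u_-$, so that $0\le g\le C$ by
Lemma~\ref{lem:inflow}. Let $\sigma=2\theta/(2\alpha-1)$. By
\eqref{eq:bstar} we can choose $J$, slightly larger than $2/(1-|\beta|)$,
such that
\begin{equation}\label{eq:J}
0<\eta:=J(1+\beta)-2\le\sigma(1-\alpha).
\end{equation}
Define
\begin{gather*}
I_0=\int r^2\phi^2\dd m,\qquad I_1=\int r^2\phi^2g^J\dd m,\qquad
\mathcal R=\int ru_-\phi^2\dd m,\\
X_0=\int\rho^\alpha\phi_r^2r^3\dd r,\qquad
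X_1=\int\rho^\alpha\phi^2g^{J-2}(r^2g_r^2+g^2)r\dd r .
\end{gather*}
Equation \eqref{eq:omega} gives
\begin{equation}\label{eq:I0}
I_0'+cX_0\le2(p-1)\mathcal R .
\end{equation}

\emph{The mixed moment.} We claim that
\begin{equation}\label{eq:I1}
I_1'+cX_1\le C(X_0+\mathcal R+I_0).
\end{equation}
Write $r^2g^J=r^\delta u_-^J$ with $\delta=2+\beta J$. Condition
\eqref{eq:form} for $(J,\delta)$ reads $J>2/(1-\beta)$, which holds.
Differentiate $I_1$ using \eqref{eq:omega}, and \eqref{eq:weak} with
$\varphi=-Jr^\delta u_-^{J-1}\phi^2$.

The viscous terms without $\phi_r$ contribute at most $-cX_1$, and the term
containing $\phi_r^2$ is nonpositive. Since $g$ is bounded, the remaining
viscous terms are at most
\[
C\int\rho^\alpha\phi|\phi_r|g^{J-1}|g_r|r^3\dd r\le C(X_0X_1)^{1/2}.
\]
The transport and stretching terms equal
$(\delta-2p)\int Yr^2\phi^2g^J\dd m\le C\mathcal R$. The pressure term is at
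most
\[
J\int P\,\bigl|(r^{3+\beta}\phi^2g^{J-1})_r\bigr|\dd r
\le C(X_0+X_1)^{1/2}\Bigl(\int\phi^2g^{J-2}r^{2+2\beta}\dd m\Bigr)^{1/2}.
\]
As $J(1+\beta)>2$, we have $g^{J-2}r^{2+2\beta}\le\eps g^J+C_\eps r^2$. So
the last integral is at most $C\eps X_1+C_\eps I_0$, and \eqref{eq:I1}
follows.

\emph{The stretching term.} We claim that, for every $\eps>0$,
\begin{equation}\label{eq:R}
\mathcal R\le\eps(X_0+X_1)+C_\eps I_0 .
\end{equation}
By Young's inequality,
\[
\rho ru_-=\rho r^{1-\beta}g\le\eps\rho^\alpha g^J
+C_\eps\rho r^2(\rho^{1-\alpha}r^{-\eta})^{1/(J-1)}.
\]
The first term contributes at most $\eps X_1$. For the second, let
$s=c\rho(t,0)^{1/\sigma}\le1$ with $c$ small. By \eqref{eq:holder}, $\rho$ is
comparable to $\rho(t,0)$ on $[0,s]$, and $\rho\le C\max\{r,s\}^\sigma$
everywhere. Using \eqref{eq:J} and $\eta<2(J-1)$, we get, for every
$\eps'>0$,
\[
(\rho^{1-\alpha}r^{-\eta})^{1/(J-1)}\le C\max\{1,s/r\}^{\eta/(J-1)}
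\le\eps'(s/r)^2\mathbf 1_{\{r<s\}}+C_{\eps'} .
\]
Hardy's inequality gives
$\int_0^s\phi^2r\dd r\le C\int_0^s(\phi_r^2+s^{-2}\phi^2)r^3\dd r$.
Multiplying by $s^2\rho(t,0)$, we find
$s^2\int_{r<s}\phi^2\dd m\le C(X_0+I_0)$. Taking $\eps'$ small proves
\eqref{eq:R}.

Add a small multiple $\eps_1$ of \eqref{eq:I1} to \eqref{eq:I0}, and then
apply \eqref{eq:R}. This gives $(I_0+\eps_1I_1)'\le CI_0$. Since $\omega$ is
bounded initially, the lemma follows.
\end{proof}

\subsection{Positivity and the density gradient}
\begin{lemma}\label{lem:lower}
We have $\rho\ge C_T^{-1}$ on $[0,\tau]$.
\end{lemma}
\begin{proof}
Fix $p\ge4$ with $\sigma_1=1-\alpha-1/p>0$. Completing the square in
\eqref{eq:z} gives $\Dt z+Kz\le C+r^{1-\theta}\omega^2$. Since
$p(1-\theta)\ge2$, Lemma~\ref{lem:spin} yields
$\int w_+^p\dd m\le\int z_+^p\dd m\le C_T$. By Lemma~\ref{lem:inflow},
\[
-(\rho^{-\sigma_1})_r=\sigma_1\rho^{1/p}q\le\rho^{1/p}w_++C_Tr^{-\beta}.
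\]
As $p>2$ and $\beta<1$, the integral of the right side over $(0,1)$ is at
most $C_T$. Integrating up to the point given by \eqref{eq:anchor}, we
obtain $\rho\ge C_T^{-1}$ on $[0,s_0]$.

On $[s_0,1]$ we can now follow \cite{Li}. By Lemma~\ref{lem:spin}, the force
$v^2/r=r\omega^2$ is bounded in $L^{j_0}(\mathrm dm)$. So the first moment
estimate in Lemma~\ref{lem:inflow} applies to $|u|$ as well. It gives
\[
\int|u|^{j_0}\dd m\le C_T,\qquad\int_0^\tau\zeta_1\dd t\le C_T,
\qquad\zeta_1=1+\sup_ru^2/\nu .
\]
Let $N(t)=1+\max_r\nu$. We have $m(t,s_0)\ge C_T^{-1}$ and $\rho\le C$.
Hence a particle that visits $[s_0,1]$ stays in $r\ge C_T^{-1}$ throughout
$[0,\tau]$. Along its path, \eqref{eq:z} gives
$w_-\le C_T+C_T\int_0^t\zeta_1N\dd s$. Also
$\int_{s_0}^1|u|\dd r\le C_T(\min\rho)^{-1/j_0}$. Integrating
$\nu_r=(1-\alpha)(u-w)$ from $s_0$, we find
\[
N(t)\le C_T+C_TN(t)^{1/(6\alpha-2)}+C_T\int_0^t\zeta_1N\dd s .
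\]
Since $6\alpha-2>1$, Gronwall's inequality bounds $N$.
\end{proof}

\begin{proposition}\label{prop:pos}
If $\theta>0$, then \eqref{eq:goal} holds.
\end{proposition}
\begin{proof}
A lower density bound on $[0,T_*)$ is known if $\alpha=1/2$ or $T_*<\infty$.
Suppose $T_*=\infty$. Cauchy--Schwarz and $\rho\le C$ give
$\|\rho-\bar\rho\|_\infty^2\le CG$, which is integrable in time. The
continuity equation and \eqref{eq:energy} bound $\rho_t$ in $H^{-1}$. Hence
$\rho\to\bar\rho$ in $H^{-1}$ as $t\to\infty$, and the convergence is uniform
by \eqref{eq:holder}. With Lemma~\ref{lem:lower} this gives $\rho\ge c$ in
all cases.

Lemma~\ref{lem:decay} and \eqref{eq:trace2} now give
$\|U\|_\infty^2+\|U\|_{H^1}^2\le C\D$. A radial function $f$ on the disk
satisfies $|f|\le C(1+|\log r|^{1/2})\|f\|_{H^1}$. Combined with
one-dimensional interpolation on annuli, this gives
$\|r^\theta f\|_\infty\le\eps\|f\|_{H^1}+C_\eps\|f\|_{L^2}$. Taking
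$f=|\nabla U|$, we obtain
\[
\|\mathcal F\|_{L^2}^2\le C\D\|\nabla U\|_{L^2}^2
+CF\|r^\theta\nabla U\|_\infty^2+CG
\le\eps\|U\|_{H^2}^2+C_\eps\D(1+\|\nabla U\|_{L^2}^2)+CG .
\]
Testing \eqref{eq:heat} with $-LU$ and using Gronwall's inequality yields
$\sup_t\|U\|_{H^1}^2+\int_0^\tau\|U\|_{H^2}^2\dd t\le C$.

Finally, $|U|\le Cr^{(1+\theta)/2}\|U\|_{H^2}$ by Sobolev embedding. So
\eqref{eq:z} gives $|\Dt z+Kz|\le K+C\|U\|_{H^2}^2$. As $z$ is bounded
initially, $|w|\le|z|\le C$. Since $q=w-u$, \eqref{eq:goal} holds with $p=4$.
\end{proof}

\section{Higher-order estimates, continuation, and exponential decay}\label{sec:high}
By Propositions~\ref{prop:neg} and~\ref{prop:pos}, \eqref{eq:goal} holds under
the hypotheses of either theorem. In particular $K\ge k_0>0$, and
Lemma~\ref{lem:decay} gives $\|\rho-\bar\rho\|_{L^2}+\|U\|_{L^2}\le Ce^{-ct}$.
Below, $\epsilon(t)$ denotes a function $Ce^{-ct}$ whose constants may change
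from line to line.

\subsection{First derivatives}
We use maximal regularity for the strongly elliptic operator $L$
\cite[Theorem~2.3]{DHP}. Let $\nu$ be positive and continuous on
$[0,2]\times\overline\Omega$, and let $1<k,p<\infty$. The solution of
$V_t-\nu LV=f$ with zero boundary values and $V(0)\in W^{2,p}\cap W^{1,p}_0$
satisfies
\[
\|V_t\|_{L^kL^p}+\|V\|_{L^kW^{2,p}}\le C\bigl(\|f\|_{L^kL^p}+\|V(0)\|_{W^{2,p}}\bigr).
\]
By perturbation, $C$ is uniform over compact sets of such coefficients.

By \eqref{eq:goal}, $\rho$ is bounded in $W^{1,p}$ and $\rho_t$ in $W^{-1,p}$.
So $\nu$, extended constantly in time beyond $\tau$, is uniformly H\"older
continuous in $(t,x)$. Moreover,
\[
\|\mathcal F\|_{L^p}\le C(1+\|\nabla U\|_\infty)\le\eps\|U\|_{W^{2,p}}+C_\eps .
\]
Apply the estimate to $U$ on $[0,2]$. On later intervals of length two, apply
it to $U$ times a temporal cutoff. This bounds $U$ in
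$W^{1,k}L^p\cap L^kW^{2,p}$ on unit time intervals. For $k$ so large that
$2/k+n/p<1$, the trace embedding bounds $U(t)$ uniformly in $C^{1,\delta}$ for
some $\delta>0$. Interpolation with the $L^2$ decay gives
$\|U\|_{W^{1,\infty}}\le\epsilon(t)$.

The equation for $w$ now reads $|\Dt w+Kw|\le\epsilon(t)(1+|w|)$, so
$|w|\le\epsilon(t)$. With $Q=\nu\nabla\log\rho=qx/r$, we conclude that
\begin{equation}\label{eq:lip}
\|U\|_{W^{1,\infty}}+\|w\|_\infty+\|Q\|_\infty+\|\rho_t\|_\infty\le\epsilon(t).
\end{equation}

\subsection{Estimates through order three}
Let $V=U_t$ and $W=wx/r=Q+Yx$, and set
\[
X=\int_\Omega\bigl(a|\nabla V|^2+(a+b)(\diver V)^2\bigr)\dd x+\|W\|_{H^2}^2 .
\]
The field $Yx$ is the average of $U$ and its mirror image, so
$\|Yx\|_{H^k}\le C\|U\|_{H^k}$. The formulas
\[
Y(x)=\int_0^1s^d(\diver U)(sx)\dd s,\qquad
\omega(x)=\int_0^1s\,(\operatorname{curl}U)(sx)\dd s\quad(n=2)
\]
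give $\|Y\|_{H^2}+\|\omega\|_{H^2}\le C\|U\|_{H^3}$. Elliptic regularity for
$LU=\nu^{-1}(V-\mathcal F)$ and \eqref{eq:lip} yield
\begin{equation}\label{eq:elliptic}
\|U\|_{H^3}^2+\|Q\|_{H^2}^2\le CX+\epsilon(t),\qquad
\|U\|_{H^2}^2\le C\|U\|_{H^1}\|U\|_{H^3}\le\epsilon(t)(1+X).
\end{equation}

Differentiating \eqref{eq:heat} in time gives
\[
V_t-\nu LV=\nu_tLU-V\cdot\nabla U-U\cdot\nabla V
+(\alpha\mathcal S(V)-K_tI)Q+(\alpha\mathcal S(U)-KI)Q_t,
\]
where $Q_t=-\nabla(U\cdot Q+\nu\diver U)$. By \eqref{eq:lip} and
\eqref{eq:elliptic}, the squared $L^2$ norm of the right side is at most
$\epsilon(t)(1+X)$. We test this equation with $-LV$.

The effective velocity satisfies
\[
W_t+Yx\cdot\nabla W+KW=KYx+\theta YQ+\omega^2x .
\]
Differentiate up to twice. By the Moser product and commutator inequalities
and \eqref{eq:lip}, the sources and commutators are bounded in $L^2$ by
\[
C\|U\|_{H^2}+\epsilon(t)\bigl(1+\|W\|_{H^2}+\|Q\|_{H^2}+\|U\|_{H^3}\bigr).
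\]
The square of this is again at most $\epsilon(t)(1+X)$. The field $Yx$ is
Lipschitz and vanishes on $\partial\Omega$. So the $L^2$ energy identity for
transport equations applies to each derivative (see \cite[Section~6.3]{Li}).
Adding the two estimates, we obtain
\[
X'+c\bigl(X+\|V\|_{H^2}^2\bigr)\le\epsilon(t)(1+X).
\]
Gronwall's inequality first bounds $X$, and then gives
\begin{equation}\label{eq:X}
X(t)+\int_t^{T_*}\|V\|_{H^2}^2\dd s\le Ce^{-ct}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:swirl} and~\ref{thm:ball}]
By \eqref{eq:goal}, \eqref{eq:elliptic}, and \eqref{eq:X},
\[
\|\rho-\bar\rho\|_{H^3}+\|U\|_{H^3}+\|U_t\|_{H^1}\le Ce^{-ct}
\quad\text{on }[0,T_*).
\]
At each $t<T_*$ the pair $(\rho,U)(t)$ is admissible, because
$U_t(t)\in H^1_0$. Proposition~\ref{prop:local} gives all these data a common
lifespan. Hence $T_*=\infty$.

The continuity equation gives the decay of $\rho_t$ in $H^2$. The equation for
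$V$ and elliptic regularity give
$\|U_{tt}\|_{L^2}+\|U\|_{H^4}\le C\|V\|_{H^2}+\epsilon(t)$. With \eqref{eq:X},
this proves \eqref{eq:main}.
\end{proof}

\end{document}
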